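\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[The relation $\omega_1\rightarrow(\omega_1,\alpha)^2$]{The relation $\omega_1\rightarrow(\omega_1,\alpha)^2$: The P-ideal dichotomy and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The strength of the partition relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ is determined relative to two fragments of the Proper Forcing Axiom. Under the P-ideal dichotomy, the relation holds for every countable $\alpha$ if and only if $\mathfrak b>\omega_1$. This solves a problem of Raghavan and Todor\v{c}evi\'c. We then show that $MA_{\omega_1}$ is consistent with $\omega_1\not\rightarrow(\omega_1,\omega^2+1)^2$. Consequently, $MA_{\omega_1}$ implies the relation exactly when $\alpha\leq\omega^2$.
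\end{abstract}
\maketitle

This article asks which axioms are responsible for the strongest ordinary Ramsey theorem that can hold for pairs of countable ordinals. The relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ says that every graph on $\omega_1$ has an uncountable independent set or a clique of order type $\alpha$. Erd\H{o}s and Rado \cite{ER} proved it for $\alpha=\omega+1$, and Sierpi\'nski's coloring refutes it for $\alpha=\omega_1$. Everything in between is independent of $ZFC$. Hajnal \cite{Hajnal} refuted the case $\alpha=\omega+2$ from $CH$, while Todor\v{c}evi\'c \cite{T83} obtained all the countable cases from the Proper Forcing Axiom.

More is known about the negative side. Todor\v{c}evi\'c \cite{T89} weakened Hajnal's hypothesis to $\mathfrak b=\omega_1$. Cruz Chapital, Guzm\'an and Todor\v{c}evi\'c \cite{CGT} showed that a $2$-capturing construction scheme reproduces many consequences of $\mathfrak b=\omega_1$, including $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$, although such schemes can coexist with $\mathfrak b>\omega_1$. So a large bounding number is necessary for the positive relation, but it is not sufficient. The usual candidates for the missing hypothesis are the P-ideal dichotomy ($PID$) and Martin's axiom. We give an exact answer for each.

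\begin{enumerate}
\item \textbf{The P-ideal dichotomy.} Under $PID$, consequences of forcing axioms tend to become equivalent to inequalities between cardinal invariants (see \cite{T11}). Todor\v{c}evi\'c showed that $PID+\mathfrak p>\omega_1$ yields $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all countable $\alpha$. Raghavan and Todor\v{c}evi\'c \cite{RT} proved that the relation also holds after forcing with a coherent Suslin tree $S$ over a model of $PFA(S)$. There $\mathfrak p=\omega_1$, so $\mathfrak p$ is not the right invariant, and they left open the problem of finding one that is. We prove that it is $\mathfrak b$ (Theorem \ref{thmA}).

\item \textbf{Martin's axiom.} The study of these relations under $MA_{\omega_1}$ goes back to Laver \cite{Laver}, who proved a bipartite weakening. It is known that $MA_{\omega_1}$ gives $\omega_1\rightarrow(\omega_1,\omega^2)^2$. We prove that it gives no more: it is consistent with $\omega_1\not\rightarrow(\omega_1,\omega^2+1)^2$ (Theorem \ref{thmB}). We know of no earlier model of $MA_{\omega_1}$ in which the relation fails at any countable ordinal.
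\end{enumerate}

The resulting picture is the following.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Hypothesis}&\textbf{Status of $\omega_1\rightarrow(\omega_1,\alpha)^2$}&\textbf{Reference}\\ \hline
$ZFC$& true for $\alpha\leq\omega+1$&\cite{ER}\\ \hline
$\mathfrak b=\omega_1$& false for $\alpha\geq\omega+2$&\cite{T89}\\ \hline
A $2$-capturing scheme& false for $\alpha\geq\omega+2$&\cite{CGT}\\ \hline
$PID+\mathfrak b>\omega_1$& true for all $\alpha<\omega_1$&Theorem \ref{thmA}\\ \hline
$MA_{\omega_1}$& true for $\alpha\leq\omega^2$&known; Proposition \ref{positive}\\ \hline
$MA_{\omega_1}$& undecided for $\omega^2<\alpha<\omega_1$&Theorem \ref{thmB} and \cite{T83}\\ \hline
\end{tabular}
\end{center}

Section \ref{secpid} contains the proof from $PID$. Under $\mathfrak p>\omega_1$ one builds long cliques by repeatedly finding a clique with uncountably many common neighbors. We replace the common neighborhood by a family of towers, which need not have pseudo-intersections, and use $\mathfrak b>\omega_1$ to carry these towers through the induction. In Section \ref{secgraph} we define graphs in which a clique of type $\omega^2+1$ would produce an infinite decreasing sequence of ordinals. In Section \ref{secforcing} we force Martin's axiom without adding an uncountable independent set to one of those graphs.

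\section{Notation and preliminaries}

Undefined terms, and the basic facts on finite support iterations, can be found in \cite{Kunen}. For sets of ordinals, $A<B$ means that each element of $A$ is below each element of $B$. If $a$ is a finite set of ordinals, $a(i)$ is its $i$th element. We write $A\subseteq^*B$ when $A\setminus B$ is finite. Powers $\omega^\xi$ are ordinal powers.

Given a graph on $\omega_1$, we let $N(\beta)$ be the set of neighbors of $\beta$ that are smaller than $\beta$. We call the graph \emph{thick} if it has no uncountable independent set. Thus $\omega_1\rightarrow(\omega_1,\alpha)^2$ states that every thick graph has a clique of type $\alpha$.

An ideal $\mathcal I$ of countable subsets of $Y$, containing the finite ones, is a \emph{P-ideal} if for any $A_n\in\mathcal I$ $(n\in\omega)$ there is $A\in\mathcal I$ with $A_n\subseteq^*A$ for all $n$. The axiom $PID$ (\cite{AT97}, \cite{T00}) asserts that every such ideal satisfies one of the following:
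\begin{enumerate}[label=(\roman*)]
\item There is an uncountable $X\subseteq Y$ all of whose countable subsets are in $\mathcal I$.
\item $Y$ is a countable union of sets that have no infinite subset in $\mathcal I$.
\end{enumerate}
We only need it for $Y\subseteq\omega_1$. The inequality $\mathfrak b>\omega_1$ is used in this form: given at most $\omega_1$ functions from a countable set into $\omega$, there is one function that exceeds each of them at all but finitely many points.

Recall that $MA_{\omega_1}$ implies $\mathfrak p>\omega_1$, and hence $\mathfrak b>\omega_1$. Recall also that if $(p_\xi)_{\xi<\omega_1}$ is a sequence in a $ccc$ poset, then some condition forces that $p_\xi$ is in the generic filter for uncountably many $\xi$. Under $MA_{\omega_1}$, there is a filter containing $p_\xi$ for uncountably many $\xi$.

The next two lemmas are standard.

\begin{lemma}\label{degree}
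In a thick graph, if $Y\subseteq\omega_1$ is uncountable, then all but countably many $x\in Y$ have uncountably many neighbors in $Y$.
\end{lemma}
\begin{proof}
Otherwise we could recursively pick $\omega_1$ distinct exceptional points, each outside the countable set of neighbors in $Y$ of the previous ones. They would form an independent set.
\end{proof}

\begin{definition}
Fix a graph on $\omega_1$ and an uncountable $Y\subseteq\omega_1$. A countable $A\subseteq Y$ is $Y$-null if $A\cap N(\beta)$ is finite for all but countably many $\beta\in Y$.
\end{definition}

\begin{lemma}[$\mathfrak b>\omega_1$]\label{pideal}
The $Y$-null sets form a P-ideal.
\end{lemma}
\begin{proof}
They clearly form an ideal. Let $A_n$ $(n\in\omega)$ be $Y$-null and let $j:\bigcup_nA_n\rightarrow\omega$ be injective. There is $\gamma<\omega_1$ such that $A_n\cap N(\beta)$ is finite for all $n$ and all $\beta\in Y\setminus\gamma$. For these $\beta$, let $f_\beta(n)$ bound $j$ on $A_n\cap N(\beta)$. Take $f$ eventually above each $f_\beta$ and put $A=\bigcup_n\{a\in A_n\mid j(a)>f(n)\}$. Then $A_n\subseteq^*A$ for every $n$, and $A\cap N(\beta)$ is finite for every $\beta\in Y\setminus\gamma$.
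\end{proof}

\section{Cliques from the P-ideal dichotomy}\label{secpid}

\begin{theorem}[$PID$]\label{thmA}
The following statements are equivalent:
\begin{enumerate}[label=$(\arabic*)$]
\item $\mathfrak b>\omega_1$.
\item $\omega_1\rightarrow(\omega_1,\alpha)^2$ for every $\alpha<\omega_1$.
\item $\omega_1\rightarrow(\omega_1,\omega+2)^2$.
\end{enumerate}
\end{theorem}

Trivially (2) implies (3). That (3) implies (1) is Todor\v{c}evi\'c's theorem \cite[Chapter 2]{T89} that $\mathfrak b=\omega_1$ gives $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$. It remains to derive (2) from (1). Throughout this section we assume $PID+\mathfrak b>\omega_1$ and work with a fixed thick graph.

\subsection{Towers of neighborhoods}
The dichotomy is used only in the following lemma. Applying it to sets that are almost disjoint from neighborhoods is Todor\v{c}evi\'c's method (see \cite{T11}).

\begin{lemma}\label{tall}
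Every uncountable $Y\subseteq\omega_1$ has an uncountable subset $X$ such that no infinite subset of $X$ is $Y$-null and each point of $X$ has uncountably many neighbors in $Y$.
\end{lemma}
\begin{proof}
Apply $PID$ to the ideal of $Y$-null sets. Suppose that alternative (i) holds, with witness $X$. Recursively choose an increasing sequence $(x_\nu)_{\nu<\omega_1}$ in $X$ such that $N(x_\nu)\cap\{x_\mu\mid\mu<\nu\}$ is finite. This is possible because $\{x_\mu\mid\mu<\nu\}$ is $Y$-null. By the pressing down lemma, there are a stationary set $E$ of limit ordinals and $\mu_0<\omega_1$ such that $x_\mu\in N(x_\nu)$ and $\nu\in E$ imply $\mu<\mu_0$. Then $\{x_\nu\mid\nu\in E\setminus\mu_0\}$ is independent, which is impossible.

So alternative (ii) holds. Take an uncountable piece of the decomposition and remove the countably many exceptional points of Lemma \ref{degree}.
\end{proof}

We represent indecomposable ordinals by trees in the usual way. For $0<\xi<\omega_1$ fix ordinals $\xi[n]<\xi$ $(n\in\omega)$ as follows. If $\xi=\eta+1$, they are all equal to $\eta$. If $\xi$ is a limit, they increase to $\xi$. In both cases $\sum_{n\in B}\omega^{\xi[n]}=\omega^\xi$ for every infinite $B\subseteq\omega$. Define
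$$T_0=\{\emptyset\},\qquad T_\xi=\{\emptyset\}\cup\{(n)^\frown t\mid n\in\omega,\ t\in T_{\xi[n]}\}.$$
The tree $T_\xi$ has no infinite branch, and its leaves have type $\omega^\xi$ in the lexicographic order. Let $T_\xi^-$ be the set of its nodes that are not leaves.

If $A$ is a set of ordinals of type $\omega^\xi$, let $t\mapsto A(t)$ be the increasing bijection from the leaves of $T_\xi$ onto $A$. For a family $S=(S_t)_{t\in T_\xi^-}$ of subsets of $\omega$, put
$$A[S]=\{A(t)\mid t\text{ is a leaf and }t(j)\in S_{t\res j}\text{ for all }j<|t|\}.$$
Enlarging the sets $S_t$ enlarges $A[S]$. We call $S$ a \emph{pruning} if every $S_t$ is infinite. In that case $A[S]$ has type $\omega^\xi$, by induction on $\xi$.

\begin{lemma}\label{prune}
Let $A$ have type $\omega^\xi$, where $0<\xi<\omega_1$. Let $\mathcal N$ be a family of at most $\omega_1$ sets such that every infinite subset of $A$ has infinite intersection with a member of $\mathcal N$. Then for every pruning $S$ there are $N\in\mathcal N$ and a pruning $S'$ such that $A[S']\subseteq N$ and $S'_t\subseteq S_t$ for all $t$.
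\end{lemma}
\begin{proof}
For $N\in\mathcal N$, define the \emph{$N$-big} nodes by recursion. A leaf $t$ is $N$-big if $A(t)\in N$. A node $t\in T^-_\xi$ is $N$-big if $t^\frown n$ is $N$-big for infinitely many $n\in S_t$. If the root is $N$-big for some $N$, we are done: let $S'_t=\{n\in S_t\mid t^\frown n\text{ is $N$-big}\}$ when $t$ is $N$-big, and $S'_t=S_t$ otherwise.

Suppose that the root is not $N$-big for any $N\in\mathcal N$. Choose $f_N:T_\xi^-\rightarrow\omega$ such that, whenever $t$ is not $N$-big and $n\in S_t\setminus f_N(t)$, the node $t^\frown n$ is not $N$-big. Let $f$ exceed each $f_N$ at all but finitely many nodes. For $n\in S_\emptyset$, start at the node $(n)$ and move from $t$ to $t^\frown\min(S_t\setminus f(t))$ until reaching a leaf $t_n$.

Fix $N\in\mathcal N$. For all but finitely many $n\in S_\emptyset$, the node $(n)$ is not $N$-big and $f>f_N$ at every node of $T^-_\xi$ extending $(n)$. For such $n$, no node on the path from $(n)$ to $t_n$ is $N$-big, so $A(t_n)\notin N$. Hence the infinite set $\{A(t_n)\mid n\in S_\emptyset\}$ has finite intersection with every member of $\mathcal N$, a contradiction.
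\end{proof}

The next argument adapts the classical proof that $\beta\omega\setminus\omega$ is not covered by $\omega_1$ nowhere dense sets. We run it at all nodes of the tree at once.

\begin{lemma}\label{towers}
Let $X\subseteq Y$ be as in Lemma \ref{tall}, and let $A\subseteq X$ have type $\omega^\xi$, where $\xi<\omega_1$. There are an uncountable $Z\subseteq Y$ with $A<Z$ and prunings $S^\beta$ $(\beta\in Z)$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item $A[S^\beta]\subseteq N(\beta)$ for all $\beta\in Z$.
\item $S^\gamma_t\subseteq^*S^\beta_t$ for all $\beta<\gamma$ in $Z$ and all $t\in T^-_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi=0$, let $Z$ consist of the neighbors in $Y$ of the only point of $A$ that lie above it. Let $\xi>0$. We choose the elements $\beta_\nu$ $(\nu<\omega_1)$ of $Z$ in increasing order, together with their prunings. At stage $\nu$, the sets $S_t^{\beta_\mu}$ $(\mu<\nu)$ form a countable $\subseteq^*$-decreasing sequence for each $t$. So there is a pruning $S$ with $S_t\subseteq^*S_t^{\beta_\mu}$ for all $t$ and all $\mu<\nu$.

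Let $\mathcal N$ consist of the sets $N(\beta)$ with $\beta\in Y$ above $A\cup\{\beta_\mu\mid\mu<\nu\}$. Since no infinite subset of $A$ is $Y$-null, Lemma \ref{prune} applies. It provides $\beta_\nu$ and $S^{\beta_\nu}$.
\end{proof}

\subsection{The induction}
To put a second clique $B\subseteq Z$ on top of $A$, we need the sets $\bigcap_{\beta\in B}S^\beta_t$ to be infinite. To continue afterwards, they must also remain compatible with the towers. We build this requirement into the inductive statement.

By a \emph{small filter} we mean a proper filter on $\omega$ that contains the cofinite sets and has a base of size at most $\omega_1$. A set is \emph{positive} for a filter if it meets all of its members. A small filter together with a positive set generates a small filter.

\begin{definition}
A system is a tuple $(Y,I,\mathcal F,S)$ such that $Y\subseteq\omega_1$ is uncountable, $I$ is countable, $\mathcal F=(\mathcal F_i)_{i\in I}$ is a family of small filters, and $S(\beta,i)\in\mathcal F_i$ for all $\beta\in Y$ and $i\in I$.
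\end{definition}

Restricting a system to an uncountable subset of $Y$ gives a system.

\begin{proposition}\label{induction}
Let $\xi<\omega_1$. For every system $(Y,I,\mathcal F,S)$ there is a clique $A\subseteq Y$ of type $\omega^\xi$ such that $\bigcap_{\alpha\in A}S(\alpha,i)$ is $\mathcal F_i$-positive for each $i\in I$.
\end{proposition}
\begin{proof}
We argue by induction on $\xi$. For $\xi=0$ any singleton works. Let $\xi>0$ and fix a system $\mathbf S_\emptyset$ with index set $I$. Put $I_0=I$ and $I_{n+1}=I_n\cup(\{n\}\times T^-_{\xi[n]})$. After renaming the elements of $I$, we may assume that these unions are disjoint. Fix finite sets $J_n\subseteq I_{n+1}$ such that $J_0\subseteq J_1\subseteq\cdots$ and $\bigcup_nJ_n=\bigcup_nI_n$.

\medskip
\noindent\emph{Adding one block.} We claim that for every system $(Y,I_n,\mathcal F,S)$ there are a clique $A\subseteq Y$ of type $\omega^{\xi[n]}$ and a system $(Y',I_{n+1},\mathcal F',S')$ such that:
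\begin{enumerate}[label=(\alph*)]
\item $Y'\subseteq Y$ and $A<Y'$.
\item For $i\in I_n$ and $\beta\in Y'$, we have $\mathcal F_i\subseteq\mathcal F'_i$ and $S'(\beta,i)=S(\beta,i)\cap\bigcap_{\alpha\in A}S(\alpha,i)$.
\item For $\beta\in Y'$, we have $A\big[(S'(\beta,(n,t)))_{t\in T^-_{\xi[n]}}\big]\subseteq N(\beta)$.
\end{enumerate}
Indeed, take $X\subseteq Y$ as in Lemma \ref{tall}. Apply the inductive hypothesis for $\xi[n]$ to the restriction of the system to $X$, and call the resulting clique $A$. Lemma \ref{towers} gives $Y'=Z$ and prunings $S^\beta$. For $i\in I_n$, let $\mathcal F_i'$ be generated by $\mathcal F_i$ and the positive set $\bigcap_{\alpha\in A}S(\alpha,i)$, and define $S'(\beta,i)$ by (b). For $i=(n,t)$, put $S'(\beta,i)=S_t^\beta$, and let $\mathcal F'_i$ be generated by these sets and the cofinite sets. It is a small filter by Lemma \ref{towers}(b). This proves the claim.

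\medskip
\noindent\emph{A tree of systems.} For each finite sequence $s$ of natural numbers we define a system $\mathbf S_s$ with index set $I_{|s|}$. Suppose that $\mathbf S_s$ is defined and $|s|=n$. Apply the claim to obtain a clique $A_s$ and a system $(Y',I_{n+1},\mathcal F',S')$. For $m\in\omega$, call $\beta,\gamma\in Y'$ \emph{$m$-equivalent} if
$$S'(\beta,i)\cap m=S'(\gamma,i)\cap m\quad\text{for all }i\in J_n.$$
Each of these relations has finitely many classes. So there is $\beta_s\in Y'$ whose $m$-equivalence class is uncountable for every $m$. Let $\mathbf S_{s^\frown m}$ be the restriction of $(Y',I_{n+1},\mathcal F',S')$ to that class, and put $L_{s,i}=S'(\beta_s,i)$ for $i\in I_{n+1}$.

\medskip
\noindent\emph{Choosing a branch.} From now on, $\mathcal F_i$ $(i\in I)$ are the filters of $\mathbf S_\emptyset$. Fix a base $\mathcal B_i$ of $\mathcal F_i$ of size at most $\omega_1$. Every $L_{s,i}$ is infinite. If $i\in I$, then by (b) it belongs to a proper filter extending $\mathcal F_i$. So for $i\in I$ and $H\in\mathcal B_i$ we can define
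$$f_{i,H}(s)=\min(L_{s,i}\cap H).$$
These are at most $\omega_1$ functions on a countable set. Let $f$ exceed each of them at all but finitely many $s$. By increasing $f$, we arrange that $|L_{s,i}\cap f(s)|\geq|s|$ for all $s$ and all $i\in J_{|s|}$. Put $s_0=\emptyset$ and $s_{n+1}={s_n}^\frown f(s_n)$. Write $Y_n$ and $S_n$ for the first and last components of $\mathbf S_{s_n}$, and write $A_n$ for $A_{s_n}$.

For $i\in I_n$ let $K_{n,i}=\bigcap_{\beta\in Y_n}S_n(\beta,i)$. Since $A_n\cup Y_{n+1}\subseteq Y_n$, condition (b) gives $K_{n,i}\subseteq K_{n+1,i}$. Let $K_i$ be the union of this increasing sequence. Condition (b) also shows that if $l>n$, $\beta\in Y_l$, $\alpha\in A_n$ and $i\in I_n$, then $S_l(\beta,i)\subseteq S_{n+1}(\beta,i)\subseteq S_n(\alpha,i)$. Therefore
\begin{equation}\label{kernel}
K_i\subseteq S_n(\alpha,i)\quad\text{whenever }\alpha\in A_n\text{ and }i\in I_n.
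\end{equation}
On the other hand, the definition of $Y_{n+1}$ gives $L_{s_n,i}\cap f(s_n)\subseteq K_{n+1,i}$ for $i\in J_n$. It follows that every $K_i$ is infinite. Moreover, if $i\in I$ and $H\in\mathcal B_i$, then $f_{i,H}(s_n)\in K_i\cap H$ for all large $n$. So $K_i$ is $\mathcal F_i$-positive for each $i\in I$.

\medskip
\noindent\emph{The clique.} Let $B_k=A_k\big[(K_{(k,t)})_{t\in T^-_{\xi[k]}}\big]$ and $A=\bigcup_kB_k$. Each $B_k$ is a clique of type $\omega^{\xi[k]}$ and $B_0<B_1<\cdots$, so $A$ has type $\omega^\xi$. Let $k<n$ and $\alpha\in A_n$. By \eqref{kernel} and (b),
$$K_{(k,t)}\subseteq S_n(\alpha,(k,t))\subseteq S_{k+1}(\alpha,(k,t))\quad\text{for all }t\in T^-_{\xi[k]}.$$
Hence $B_k\subseteq N(\alpha)$ by (c). This shows that $A$ is a clique. Finally, for $i\in I$ we have $K_i\subseteq\bigcap_{\alpha\in A}S_0(\alpha,i)$ by \eqref{kernel} and (b), so this intersection is $\mathcal F_i$-positive.
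\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (1). By Proposition \ref{induction} with $Y=\omega_1$ and $I=\emptyset$, every thick graph has cliques of type $\omega^\xi$ for all $\xi<\omega_1$. This is (2).
\end{proof}

Both $PID$ and $\mathfrak b>\omega_1$ hold after forcing with a coherent Suslin tree $S$ over a model of $PFA(S)$ (see \cite{RT}). So Theorem \ref{thmA} includes the theorem of \cite{RT} that the relation holds in those extensions.

\section{Cliques of type $\omega^2$ and $\omega^2+1$}\label{secgraph}

\subsection{What Martin's axiom gives}
The following proposition is not new; we know it as a result attributed to Todor\v{c}evi\'c. We supply a proof so that the sharpness of Theorem \ref{thmB} can be checked here.

\begin{proposition}[$MA_{\omega_1}$]\label{positive}
$\omega_1\rightarrow(\omega_1,\omega^2)^2$.
\end{proposition}
\begin{proof}
Fix a thick graph. It suffices to show that every uncountable $Y$ contains a clique of type $\omega$ with uncountably many common neighbors in $Y$, since this can then be repeated $\omega$ times. Suppose that $Y$ is a counterexample.

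Every clique $A\subseteq Y$ of type $\omega$ has an infinite $Y$-null subset. Indeed, as $\mathfrak p>\omega_1$, there is an infinite $A'\subseteq A$ that is almost contained in or almost disjoint from each $N(\beta)$. If $A'\subseteq^*N(\beta)$ for uncountably many $\beta\in Y$, then one cofinite subset of $A'$ has uncountably many common neighbors in $Y$. So $A'$ is $Y$-null.

We show that the poset of finite independent subsets of $Y$ is $ccc$, which contradicts thickness by $MA_{\omega_1}$. By the $\Delta$-system lemma, it is enough to consider sets $a_\xi\in[Y]^k$ $(\xi<\omega_1)$ with $a_\xi<a_\eta$ for $\xi<\eta$, and to find two with no edge between them. For $j\leq k$, let $\mathcal J_j$ consist of the countable $D\subseteq\omega_1$ such that $\{a_\xi(i)\mid\xi\in D,\ i<j\}$ is $Y$-null. By Lemma \ref{pideal} and the disjointness of the $a_\xi$, this is a P-ideal.

We prove by induction on $j$ that every uncountable $Z\subseteq\omega_1$ has an infinite subset in $\mathcal J_j$. This is trivial for $j=0$. Assume it for some $j<k$. Take a countable elementary submodel $M$ of a large $H(\theta)$ containing $Z$ and all the objects above. Let $D\in\mathcal J_j$ almost contain every member of $\mathcal J_j\cap M$. Then $D\cap M$ meets every uncountable subset of $\omega_1$ that belongs to $M$. Starting with $Z_0=Z$, use this and Lemma \ref{degree} to choose $\xi_n\in D\cap M\cap Z_n$ such that
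$$Z_{n+1}=\{\eta\in Z_n\mid a_{\xi_n}(j)\in N(a_\eta(j))\}$$
is uncountable. The points $a_{\xi_n}(j)$ form a clique of type $\omega$. An infinite $Y$-null subset of it gives an infinite subset of $Z$ in $\mathcal J_{j+1}$.

Now take an infinite $D\in\mathcal J_k$. If $\eta$ is large enough, there are only finitely many edges between $\bigcup_{\xi\in D}a_\xi$ and $a_\eta$. So for some $\xi\in D$ there is no edge between $a_\xi$ and $a_\eta$.
\end{proof}

\subsection{Graphs without cliques of type $\omega^2+1$}
This subsection is carried out in $ZFC$. Fix distinct infinite binary sequences $r_\beta$ $(\beta<\omega_1)$. Fix also injections $e_\beta:\beta\rightarrow\omega$ $(\beta<\omega_1)$ that are \emph{coherent}: for $\beta<\gamma$, the functions $e_\beta$ and $e_\gamma\res\beta$ differ at finitely many points (see \cite[Chapter II]{Kunen}). Let $\Sigma$ be the set of finite binary sequences. Our graph depends on two parameters
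$$g:\omega\rightarrow\Sigma\qquad\text{and}\qquad d:[\omega_1]^2\rightarrow\Sigma.$$
Put $c_\beta=g\circ e_\beta$. The functions $c_\beta$ are coherent as well.

\begin{definition}\label{graph}
In the graph $\Gamma(g,d)$, two ordinals $x<z$ are adjacent if there is $\delta$ with $x<\delta<z$ such that, for $m=e_z(\delta)$:
\begin{enumerate}[label=$(E\arabic*)$]
\item $c_z(x)=r_z\res m$ and $r_x\res m\neq r_z\res m$.
\item If $\varepsilon<\delta$ and $e_z(\varepsilon)<m$, then $\varepsilon<x$ and $e_x(\varepsilon)=e_z(\varepsilon)$.
\item $d(x,\delta)=r_z\res e_\delta(x)$.
\end{enumerate}
We call $\delta$ the witness of the edge $\{x,z\}$.
\end{definition}

The witness is unique, since $e_z$ is injective and $e_z(\delta)$ is the length of $c_z(x)$.

\begin{proposition}\label{noclique}
For all $g$ and $d$, the graph $\Gamma(g,d)$ has no clique of type $\omega^2+1$.
\end{proposition}
\begin{proof}
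Suppose that $A_0<A_1<\cdots<\{z\}$ form a clique and that each $A_k$ has type $\omega$. Fix $k$ and any $y\in A_{k+1}$. For all but finitely many $\xi\in A_k$ we have $c_z(\xi)=c_y(\xi)$. By $(E1)$, this sequence is a common initial segment of $r_z$ and $r_y$, and there are finitely many of those. So, after replacing each $A_k$ by an infinite subset, we may assume that $c_z$ is constant on $A_k$ with value $r_z\res m_k$. All the edges between $A_k$ and $z$ then have the same witness $\delta_k$, and $e_z(\delta_k)=m_k$. We reach a contradiction by showing that $\delta_{k+1}<\delta_k$ for every $k$.

Take $x\in A_{k+1}$. The set $B=\{\xi\in A_k\mid c_x(\xi)=c_z(\xi)\}$ is infinite. Applying $(E1)$ to an edge $\{\xi,x\}$ with $\xi\in B$, we get $r_x\res m_k=r_z\res m_k$. Applying it to $\{x,z\}$, we get $r_x\res m_{k+1}\neq r_z\res m_{k+1}$. Hence $m_k<m_{k+1}$, and in particular $\delta_k\neq\delta_{k+1}$.

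Assume that $\delta_k<\delta_{k+1}$. Then $(E2)$ for the edge $\{x,z\}$, with $\varepsilon=\delta_k$, gives $\delta_k<x$ and $e_x(\delta_k)=m_k$. Thus, for $\xi\in B$, the ordinal $\delta_k$ is the witness of both $\{\xi,x\}$ and $\{\xi,z\}$. By $(E3)$,
$$r_x\res e_{\delta_k}(\xi)=d(\xi,\delta_k)=r_z\res e_{\delta_k}(\xi)\quad\text{for all }\xi\in B.$$
Since $B$ is infinite and $e_{\delta_k}$ is injective, $r_x=r_z$. This is impossible, so $\delta_{k+1}<\delta_k$.
\end{proof}

We now isolate a property of $g$ and $d$ that makes the graph thick. A \emph{lower pattern} is a finite partial function from $\omega_1$ to $\Sigma$. An \emph{upper pattern} is a finite partial function $\tau$ from $\omega_1$ to $\omega_1$ with $\tau(\delta)>\delta$ for all $\delta\in\dom\tau$. For a lower pattern $\sigma$ and an upper pattern $\tau$, we write $\sigma\lhd\tau$ if
$$x<\delta,\qquad c_z(x)=s\qquad\text{and}\qquad d(x,\delta)=r_z\res e_\delta(x)$$
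whenever $(x,s)\in\sigma$ and $(\delta,z)\in\tau$. This relation passes to subsets of $\sigma$ and $\tau$.

Let $C\subseteq\omega_1$ be a club. Two ordinals $\alpha\leq\beta$ lie in the same \emph{$C$-interval} if $C\cap(\alpha,\beta]=\emptyset$. A set is \emph{$C$-separated} if it has at most one point in each $C$-interval.

\begin{definition}
A $C$-task is a sequence $(\sigma_\xi,\tau_\xi)_{\xi<\omega_1}$ of lower patterns $\sigma_\xi$ and upper patterns $\tau_\xi$ such that each of $\dom\sigma_\xi$ and $\dom\tau_\xi$ is a $C$-separated subset of $\omega_1\setminus\xi$. We write $\Phi(C)$ for the statement that for every $C$-task there are $\xi<\eta$ with $\sigma_\xi\lhd\tau_\eta$.
\end{definition}

An uncountable subsequence of a $C$-task, reindexed in increasing order, is again a $C$-task. If $C'\setminus C$ is countable, then a tail of every $C'$-task is a $C$-task, so $\Phi(C)$ implies $\Phi(C')$.

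\begin{proposition}\label{thick}
If $\Phi(C)$ holds for some club $C$, then $\Gamma(g,d)$ is thick.
\end{proposition}
\begin{proof}
Let $Y\subseteq\omega_1$ be uncountable. Call $\delta<\omega_1$ \emph{suitable} if there are $x,z\in Y$ above $\delta$ such that
$$e_x\res\delta=e_z\res\delta\qquad\text{and}\qquad r_x\res e_z(\delta)\neq r_z\res e_z(\delta).$$
Only finitely many ordinals are unsuitable. To see this, let $D\subseteq\gamma<\omega_1$ be infinite. By coherence there are only countably many functions $e_z\res\gamma$ with $z>\gamma$. So there are distinct $x,z\in Y$ above $\gamma$ with $e_x\res\gamma=e_z\res\gamma$. Since $e_z$ is unbounded on $D$, these two points show that some element of $D$ is suitable.

For each suitable limit ordinal $\delta$, fix such points $x_\delta,z_\delta$. By the pressing down lemma, there is a stationary set $E$ of such $\delta$ on which the following objects do not depend on $\delta$:
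$$m=e_{z_\delta}(\delta),\qquad s=r_{z_\delta}\res m,\qquad F=\{(\varepsilon,e_{z_\delta}(\varepsilon))\mid\varepsilon<\delta,\ e_{z_\delta}(\varepsilon)<m\}.$$
The pairs $(\{(x_\delta,s)\},\{(\delta,z_\delta)\})$, for $\delta\in E$, form a $C$-task. By $\Phi(C)$ there are $\gamma<\delta$ in $E$ such that $x=x_\gamma$ and $z=z_\delta$ satisfy $x<\delta$, $c_z(x)=s$ and $d(x,\delta)=r_z\res e_\delta(x)$.

Thus $(E3)$ holds. So does $(E1)$, because $r_x\res m\neq r_{z_\gamma}\res m=s=r_z\res m$. Finally, $F\subseteq e_{z_\gamma}\res\gamma=e_x\res\gamma$, which gives $(E2)$. Hence $x$ and $z$ are adjacent points of $Y$.
\end{proof}

\section{Forcing Martin's axiom}\label{secforcing}

\begin{theorem}\label{thmB}
Assume $GCH$. There is a $ccc$ forcing extension in which $MA_{\omega_1}$ holds, $\mathfrak c=\omega_2$, and $\omega_1\not\rightarrow(\omega_1,\omega^2+1)^2$.
\end{theorem}

\subsection{Generic parameters}
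Let $\mathbb C$ be the poset of finite partial functions from the disjoint union of $\omega$ and $[\omega_1]^2$ into $\Sigma$. It adds $\omega_1$ Cohen reals, and its generic function is a pair $(g,d)$. The sequences $(r_\beta)$ and $(e_\beta)$ are taken from the ground model. Composing a Cohen real with coherent injections is a device from \cite{T87}.

\begin{lemma}\label{cohen}
$\mathbb C$ forces $\Phi(\omega_1)$.
\end{lemma}
\begin{proof}
Suppose that $p$ forces that $(\dot\sigma_\xi,\dot\tau_\xi)_{\xi<\omega_1}$ is an $\omega_1$-task. Choose $p_\xi\leq p$ deciding its $\xi$th term to be $(\sigma_\xi,\tau_\xi)$. There is an uncountable $E$ such that the $p_\xi$ $(\xi\in E)$ are pairwise compatible and have the same restriction $h$ to $\omega$. Pick $\xi_0<\xi_1<\cdots$ in $E$ such that the sets $\dom\sigma_{\xi_n}$ are pairwise disjoint. Take $\beta<\omega_1$ above all the $\xi_n$, all these sets, and all ordinals occurring in a pair from some $\dom p_{\xi_n}$. Fix $\eta\in E$ above $\beta$.

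All but finitely many $x<\beta$ have the following three properties:
\begin{itemize}
\item $x$ occurs in no pair from $\dom p_\eta$,
\item $e_\beta(x)\notin\dom h$,
\item $e_z(x)=e_\beta(x)$ for all $z\in\ran\tau_\eta$.
\end{itemize}
Choose $\xi=\xi_n$ such that every $x\in\dom\sigma_\xi$ has them. Extend $p_\xi\cup p_\eta$ by declaring
$$g(e_\beta(x))=s\qquad\text{and}\qquad d(x,\delta)=r_z\res e_\delta(x)$$
for $(x,s)\in\sigma_\xi$ and $(\delta,z)\in\tau_\eta$. None of these values was already assigned: use the properties above and the fact that $\delta>\beta$. No two of the new assignments conflict, since $e_\beta$ is injective and $\sigma_\xi,\tau_\eta$ are functions. The resulting condition forces $\dot\sigma_\xi\lhd\dot\tau_\eta$.
\end{proof}

\subsection{One step of the iteration}
Given a $ccc$ poset, we will either force with it or destroy its chain condition. This way of obtaining Martin's axiom comes from Abraham and Shelah \cite{AS}. Related arguments for colorings and $S$-spaces, which also use separation by clubs, appear in \cite{AT84} and \cite{Soukup}. Here the club shrinks whenever a poset is destroyed. In this subsection $g$ and $d$ are fixed in the ground model.

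\begin{definition}
A $C$-obstruction for a poset $\mathbb P$ is a sequence $(p_\xi,\sigma_\xi,\tau_\xi)_{\xi<\omega_1}$ such that $p_\xi\in\mathbb P$, the patterns form a $C$-task, and $p_\xi$ is incompatible with $p_\eta$ whenever $\xi<\eta$ and $\sigma_\xi\lhd\tau_\eta$.
\end{definition}

\begin{lemma}\label{good}
If $\mathbb P$ has no $C$-obstruction, then $\mathbb P$ is $ccc$ and forces $\Phi(C)$.
\end{lemma}
\begin{proof}
An uncountable antichain, together with empty patterns, would be a $C$-obstruction. If $p$ forces that some $C$-task is a counterexample to $\Phi(C)$, choose $p_\xi\leq p$ deciding its $\xi$th term. These conditions and the decided patterns form a $C$-obstruction.
\end{proof}

\begin{lemma}\label{kill}
Assume $\Phi(C)$, and let $\mathbb P$ be a $ccc$ poset with a $C$-obstruction. Then there are a club $C'\subseteq C$ and a $ccc$ poset $\mathbb Q$ of size $\omega_1$ that forces $\Phi(C')$ and adds an uncountable antichain to $\mathbb P$.
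\end{lemma}
\begin{proof}
Let $(p_\xi,\sigma_\xi,\tau_\xi)_{\xi<\omega_1}$ be the obstruction and put $D_\xi=\dom\sigma_\xi\cup\dom\tau_\xi$. Passing to a subsequence, we may assume that no $C$-interval meets two of the sets $D_\xi$. Since $\mathbb P$ is $ccc$, we can choose ordinals $\xi(i,0)<\xi(i,1)$ $(i<\omega_1)$, with $\xi(i,1)<\xi(j,0)$ for $i<j$, such that $p_{\xi(i,0)}$ and $p_{\xi(i,1)}$ have a common extension $q_i$. For $k<2$, write $\sigma_i^k$, $\tau_i^k$ and $D_i^k$ for the objects with index $\xi(i,k)$. Note that $D_i^k\subseteq\omega_1\setminus i$. Let
$$C'=\{\gamma\in C\mid D_i^0\cup D_i^1\subseteq\gamma\text{ for all }i<\gamma\}.$$
This is a club, and each $D^0_i\cup D^1_i$ is contained in a single $C'$-interval.

Let $\mathbb Q_0$ be the set of all finite $u\subseteq\omega_1$ such that for any $i<j$ in $u$ there are $k,l<2$ with $\sigma_i^k\lhd\tau_j^l$. Order it by reverse inclusion. If $u\in\mathbb Q_0$, then the conditions $q_i$ $(i\in u)$ are pairwise incompatible.

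We claim that $\mathbb Q_0$ has no $C'$-obstruction. Suppose that $(u_\nu,\sigma'_\nu,\tau'_\nu)_{\nu<\omega_1}$ is one. Passing to a subsequence, we may assume that $u_\nu=u\cup v_\nu$, where $u<v_\nu$, $v_\nu\subseteq\omega_1\setminus\nu$, and $v_\nu<v_\mu$ for $\nu<\mu$.

Fix $\nu$ and $i\in v_\nu$. At most one point of $\dom\sigma'_\nu$ lies in the $C'$-interval containing $D_i^0\cup D_i^1$, and the $C$-interval of that point meets at most one of $D_i^0$ and $D_i^1$. So there is $k(i)<2$ such that no $C$-interval meets both $\dom\sigma'_\nu$ and $D_i^{k(i)}$. In the same way, there is $l(i)<2$ such that no $C$-interval meets both $\dom\tau'_\nu$ and $D_i^{l(i)}$. It follows that
$$\sigma_\nu^*=\sigma'_\nu\cup\bigcup_{i\in v_\nu}\sigma_i^{k(i)}\qquad\text{and}\qquad\tau_\nu^*=\tau'_\nu\cup\bigcup_{i\in v_\nu}\tau_i^{l(i)}$$
are patterns with $C$-separated domains, and that they form a $C$-task. By $\Phi(C)$ there are $\nu<\mu$ with $\sigma^*_\nu\lhd\tau^*_\mu$. Then $\sigma_i^{k(i)}\lhd\tau_j^{l(j)}$ for all $i\in v_\nu$ and $j\in v_\mu$, so $u_\nu\cup u_\mu\in\mathbb Q_0$. But also $\sigma'_\nu\lhd\tau'_\mu$, contrary to the definition of an obstruction. This proves the claim.

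By Lemma \ref{good}, $\mathbb Q_0$ is $ccc$ and forces $\Phi(C')$. All singletons are conditions, so some $w\in\mathbb Q_0$ forces the union of the generic filter to be uncountable. Let $\mathbb Q$ be the part of $\mathbb Q_0$ below $w$.
\end{proof}

\subsection{The model}
\begin{proof}[Proof of Theorem \ref{thmB}]
Let $V_1$ be the extension by $\mathbb C$, with generic parameters $g,d$. In $V_1$ we have $2^{\aleph_1}=\aleph_2$, and $\Phi(\omega_1)$ holds by Lemma \ref{cohen}. Working in $V_1$, we define a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\omega_2}$ of $ccc$ posets of size at most $\omega_1$. Along with it we choose clubs $C_\alpha\in V_1$ such that
$$\mathbb P_\alpha\Vdash\Phi(C_\alpha)\qquad\text{for every }\alpha<\omega_2.$$
We use the usual bookkeeping, so that each poset on a subset of $\omega_1$ in the final model is presented at cofinally many stages. Put $C_0=\omega_1$.

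\medskip
\noindent\emph{Successor stages.} Work in the extension by $\mathbb P_\alpha$, and let $\mathbb P$ be the poset presented at $\alpha$.
\begin{itemize}
\item If $\mathbb P$ is not $ccc$, let $\mathbb Q_\alpha$ be trivial and $C'=C_\alpha$.
\item If $\mathbb P$ has no $C_\alpha$-obstruction, let $\mathbb Q_\alpha=\mathbb P$ and $C'=C_\alpha$.
\item Otherwise, let $\mathbb Q_\alpha$ and $C'$ be given by Lemma \ref{kill}.
\end{itemize}
In every case $\mathbb Q_\alpha$ is $ccc$ and forces $\Phi(C')$. Since $\mathbb P_\alpha$ is $ccc$, there is a club $C_{\alpha+1}\in V_1$ that is forced to be contained in $\dot C'$. Then $\mathbb P_{\alpha+1}$ forces $\Phi(C_{\alpha+1})$.

\medskip
\noindent\emph{Limit stages.} Let $\alpha<\omega_2$ be a limit ordinal. As $|\alpha|\leq\omega_1$, a diagonal intersection gives a club $C_\alpha$ such that $C_\alpha\setminus C_\lambda$ is countable for all $\lambda<\alpha$. Thus $\mathbb P_\lambda$ forces $\Phi(C_\alpha)$ for all $\lambda<\alpha$. By Lemma \ref{good}, it suffices to show that $\mathbb P_\alpha$ has no $C_\alpha$-obstruction.

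Suppose that $(p_\xi,\sigma_\xi,\tau_\xi)_{\xi<\omega_1}$ is one. We may assume that the supports of the $p_\xi$ form a $\Delta$-system, whose root is contained in some $\lambda<\alpha$. Then $p_\xi$ and $p_\eta$ are compatible whenever $p_\xi\res\lambda$ and $p_\eta\res\lambda$ are. Take a generic $G\subseteq\mathbb P_\lambda$ for which $E=\{\xi\mid p_\xi\res\lambda\in G\}$ is uncountable. Since $\Phi(C_\alpha)$ holds in $V_1[G]$, there are $\xi<\eta$ in $E$ with $\sigma_\xi\lhd\tau_\eta$. The conditions $p_\xi$ and $p_\eta$ are compatible, a contradiction.

\medskip
\noindent\emph{The final model.} Force with $\mathbb P_{\omega_2}$. In the extension $\mathfrak c\leq\omega_2$, and every subset of $\omega_1$ belongs to an intermediate model. Let $\mathbb P$ be a $ccc$ poset on a subset of $\omega_1$, and let $\mathcal D$ be a family of $\omega_1$ dense subsets of it. The poset $\mathbb P$ was presented at a stage where $\mathcal D$ had already appeared. It was $ccc$ at that stage and we did not add an uncountable antichain to it, so we forced with it. Hence some filter meets every member of $\mathcal D$. It is enough to verify $MA_{\omega_1}$ for posets of size at most $\omega_1$, so $MA_{\omega_1}$ holds and $\mathfrak c=\omega_2$.

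The graph $\Gamma(g,d)$ is the same in all these models. Each uncountable $Y\subseteq\omega_1$ lies in an intermediate model satisfying some $\Phi(C_\alpha)$, so it contains an edge by Proposition \ref{thick}. By Proposition \ref{noclique}, there is no clique of type $\omega^2+1$. Therefore $\omega_1\not\rightarrow(\omega_1,\omega^2+1)^2$.
\end{proof}

Combining Theorem \ref{thmB} with Proposition \ref{positive}, we obtain the exact reach of Martin's axiom.

\begin{corollary}
If $ZFC$ is consistent, then $ZFC+MA_{\omega_1}$ proves $\omega_1\rightarrow(\omega_1,\omega^2)^2$ and does not prove $\omega_1\rightarrow(\omega_1,\omega^2+1)^2$.
\end{corollary}

\section{Final remarks and open problems}

Let $\vartheta$ be the least ordinal such that $\omega_1\not\rightarrow(\omega_1,\vartheta)^2$. In $ZFC$ we have $\omega+2\leq\vartheta\leq\omega_1$. By Theorem \ref{thmA}, only the two extreme values are possible under $PID$, and $\mathfrak b$ decides between them. In the model of Theorem \ref{thmB} we have $\vartheta=\omega^2+1$. In particular, the equivalence of (2) and (3) in Theorem \ref{thmA} is not provable in $ZFC$.

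\begin{problem}
Which ordinals can consistently be the value of $\vartheta$? Does the relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ for one sufficiently large countable $\alpha$ imply it for all countable $\alpha$?
\end{problem}

At limit stages of our iteration we diagonalized the clubs chosen before. This is what restricts its length to $\omega_2$.

\begin{problem}
Is $MA+\mathfrak c>\omega_2$ consistent with $\omega_1\not\rightarrow(\omega_1,\omega^2+1)^2$?
\end{problem}

\end{document}
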